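\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L_c}

\begin{document}

\title{\bf Curved KPP Fronts in a Periodic Shear Flow:\\ a Short Elliptic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent El Smaily, Hamel and Huang determined the speeds of conical KPP fronts in a periodic shear flow, and proved that these fronts are monotone. We give short proofs of both theorems, using only the maximum principle and local elliptic estimates. The theory of pulsating fronts, spreading speeds, principal eigenvalues and the sliding method are not needed. The range of speeds comes from one construction, which turns a supersolution into a planar front of the same speed. Monotonicity comes from one comparison of a solution with its translates. This comparison also shows that the condition $\alpha+\beta\le\pi$ on the angles of the cone is necessary, a point left open by those authors.

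\medskip
\noindent{\it Keywords:} curved fronts, shear flow, minimal speed, monotonicity, maximum principle.
\end{abstract}

\section{Introduction and main results}

This note concerns the equation
\begin{equation}\label{parabolic}
\partial_tu=\Delta u+q(x)\,\partial_yu+f(u),\qquad t\in\R,\ (x,y)\in\R^2.
\end{equation}
The shear profile $q$ is of class $C^{0,\delta}(\R)$, with $0<\delta<1$, and there is $L>0$ such that
\begin{equation}\label{hq}
q(\cdot+L)=q,\qquad \int_0^Lq(x)\,dx=0.
\end{equation}
About the reaction term we assume that
\begin{equation}\label{hf}
\begin{cases}
f:\R\to\R\text{ is Lipschitz, positive in $(0,1)$ and zero elsewhere},\\
s\mapsto f(s)/s\text{ is nonincreasing in }(0,+\infty).
\end{cases}
\end{equation}
The second line holds whenever $f$ is concave in $[0,1]$. Thus \eqref{hf} covers all the nonlinearities considered in \cite{EHH}. We use that line only through the inequalities
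\begin{equation}\label{sub}
f(s+t)\le f(s)+f(t),\qquad \kappa f(s)\le f(\kappa s)\qquad(s,t\ge0,\ 0\le\kappa\le1).
\end{equation}

A function $u(t,x,y)=\phi(x,y+ct)$ solves \eqref{parabolic} when
\begin{equation}\label{eq}
\Lc\phi+f(\phi)=0\ \text{ in }\R^2,\qquad\text{where }\ \Lc=\Delta+(q(x)-c)\,\partial_y .
\end{equation}
The shape of the front is prescribed by two angles.

\begin{definition}\label{def:cones}
Given $\alpha,\beta\in(0,\pi)$, put $a=\cot\alpha$ and $b=-\cot\beta$. Let $h(x)=ax$ for $x\le0$ and $h(x)=bx$ for $x\ge0$. The lower and upper cones of height $l$ are
\[
C^-_l=\{y\le h(x)+l\},\qquad C^+_l=\{y\ge h(x)+l\}.
\]
A \emph{curved front} with speed $c$ is a classical solution $\phi:\R^2\to[0,1]$ of \eqref{eq} such that
\begin{equation}\label{cc}
\lim_{l\to-\infty}\,\sup_{C^-_l}\phi=0,\qquad \lim_{l\to+\infty}\,\inf_{C^+_l}\phi=1.
\end{equation}
\end{definition}

Curved fronts satisfy $0<\phi<1$, by the strong maximum principle. Note also that $\alpha+\beta\le\pi$ is equivalent to $a\ge b$, and that in this case
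\begin{equation}\label{max}
y-h(x)=\max(y-ax,\,y-bx).
\end{equation}

When $q=0$, conical fronts were constructed by Bonnet and Hamel \cite{BoH} for combustion nonlinearities, and by Hamel, Monneau and Roquejoffre \cite{HMR} and Ninomiya and Taniguchi \cite{NT} for bistable ones. In the KPP case, Hamel and Nadirashvili \cite{HN} obtained them by mixing planar fronts. In the presence of a flow, the basic results on planar and pulsating fronts are those of Berestycki and Nirenberg \cite{BN}, Berestycki and Hamel \cite{BH} and Weinberger \cite{W02}. Problem \eqref{eq}, \eqref{cc} was solved for $\alpha+\beta\le\pi$ by El Smaily, Hamel and Huang \cite{EHH}. Later work deals with space-time periodic media \cite{BW} and with combustion nonlinearities \cite{E}.

The result of \cite{EHH} is expressed in terms of the following speeds.

\begin{notation}\label{not}
For a symmetric positive definite matrix $M$ and $\gamma\in(0,\pi)$, the number $c^*_{M,q\sin\gamma,f}$ is the least $\sigma$ for which the problem
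\begin{equation}\label{aux}
\begin{cases}
\operatorname{div}(M\nabla\varphi)+(q(X)\sin\gamma-\sigma)\,\partial_Y\varphi+f(\varphi)=0\ \text{ in }\R^2,\\
\varphi(X+L,Y)=\varphi(X,Y),\qquad 0\le\varphi\le1,\\
\varphi(X,-\infty)=0,\quad\varphi(X,+\infty)=1\ \text{ uniformly in }X
\end{cases}
\end{equation}
has a solution. We need it for $(M,\gamma)=(A,\alpha)$ and $(M,\gamma)=(B,\beta)$, where
\[
A=\begin{pmatrix}1&-\cos\alpha\\-\cos\alpha&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&\cos\beta\\ \cos\beta&1\end{pmatrix}.
\]
The existence of these two minimal speeds is known from \cite{BH}, but it is not assumed here: it will come out of the proof.
\end{notation}

Assumptions \eqref{hq} and \eqref{hf} are in force throughout. Our main purpose is to give a simple proof of the following statement, which is Theorem~1.1 of \cite{EHH}.

\begin{theorem}\label{th1}
Let $\alpha,\beta\in(0,\pi)$ satisfy $\alpha+\beta\le\pi$. The number
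\begin{equation}\label{cstar}
c^*=\max\left(\frac{c^*_{A,q\sin\alpha,f}}{\sin\alpha},\ \frac{c^*_{B,q\sin\beta,f}}{\sin\beta}\right)
\end{equation}
is well defined and positive, and

{\rm i)} every $c\ge c^*$ is the speed of a curved front;

{\rm ii)} no $c<c^*$ is the speed of a curved front.
\end{theorem}

The second statement contains Theorem~1.2 of \cite{EHH}. It turns out that the conditions at infinity play no role in it.

\begin{theorem}\label{th2}
If $c>0$, every solution $0<\phi<1$ of \eqref{eq} satisfies $\partial_y\phi>0$ in $\R^2$. In particular, this holds for every curved front in the setting of Theorem~$\ref{th1}$.
\end{theorem}

Remark~1.1 of \cite{EHH} leaves open whether the restriction on the angles is necessary. The lemma behind Theorem~\ref{th2} settles this in a few lines.

\begin{theorem}\label{th3}
If $\alpha,\beta\in(0,\pi)$ and $\alpha+\beta>\pi$, there is no curved front, whatever the value of $c\in\R$.
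\end{theorem}

Let us compare the proofs with those of \cite{EHH}. There, part i) of Theorem~\ref{th1} rests on the existence theorem for pulsating fronts \cite{BH}, and part ii) on the spreading theorem for the Cauchy problem \cite{W02}. Here both are replaced by Proposition~\ref{key}, which produces a planar front from any supersolution that is large in a half-plane and small at one point. The point is that a curved front is itself such a supersolution, for each of its two slopes, so that part ii) becomes immediate. Monotonicity is obtained in \cite{EHH} from an eigenvalue analysis in the lower cone, a comparison principle in the upper cone and a sliding argument. Here it follows from Lemma~\ref{translates} and one integration. The asymptotic formulas of \cite[Theorem~1.3]{EHH}, which are deduced there from \eqref{cstar} and known limits of planar speeds, are not revisited.

Several ideas are borrowed. Trapping a solution between the maximum and the sum of two planar fronts is the device of \cite{HN,EHH}, and we keep it. Proposition~\ref{key} is an elliptic version of the recursion method of Weinberger \cite{W82} and Li, Weinberger and Lewis \cite{LWL}. Its closest model is a result of Yagisita \cite[Proposition~2]{Y}, who builds waves from supersolutions for monotone maps on the line; we use a small source term where he uses a small obstacle. Normalizing a solution along a minimizing sequence of a quotient, as in Lemma~\ref{translates}, is a known technique; see \cite{BH} and \cite[Proposition~4.1]{EHH}. For $q=0$ and concave $f\in C^2([0,1])$, Theorem~\ref{th2} also follows from the time monotonicity of entire solutions proved by Guo, Wang and Zhou \cite[Section~2.1]{GWZ} with Li--Yau type estimates. An analogue of Theorem~\ref{th3} for $q=0$, $\alpha=\beta$ and combustion nonlinearities is due to Hamel and Monneau \cite{HM}.

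\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec:ex} constructs the planar fronts and proves part i) of Theorem~\ref{th1}. Part ii) is proved in Section~\ref{sec:nonex}. Sections~\ref{sec:mono} and~\ref{sec:angles} contain the proofs of Theorems~\ref{th2} and~\ref{th3}.

\section{Existence of curved fronts for $c\ge c^*$}\label{sec:ex}

We write $z=(x,y)$ and denote by $K$ a Lipschitz constant of $f$. The operator $\Lc$ commutes with the translations in $G=L\mathbb Z\times\R$. Sub- and supersolutions are always bounded functions of class $C^2(\R^2)$.

The interior $W^{2,p}$ and Schauder estimates \cite[Chapters~6 and~9]{GT} will be used in the following form. Suppose that $\mathcal L_{c_n}u_n+F_n(z,u_n)=0$ in $\R^2$, where the $c_n$ are bounded, the $F_n$ are locally uniformly bounded and equi-Lipschitz, and the $u_n$ are locally uniformly bounded. Then a subsequence of $(u_n)$ converges in $C^2_{loc}(\R^2)$.

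We first recall the classical monotone iteration \cite{S}, in a form that yields a least solution.

\begin{lemma}\label{iteration}
Let $F:\R^2\times\R\to\R$ be Lipschitz, with $F(\cdot,0)\ge0\ge F(\cdot,1)$. Let $v_1,v_2:\R^2\to[0,1]$ be subsolutions of $\Lc u+F(z,u)=0$, and let $u_0=\max(v_1,v_2)$. Then this equation has a solution $u$ with $u_0\le u\le1$ which lies below every supersolution $w\ge u_0$.
\end{lemma}

\begin{proof}
Fix $k>0$ such that $g(z,s)=ks+F(z,s)$ is nondecreasing in $s$. A bounded $C^2$ function $v$ with $(k-\Lc)v\ge0$ is nonnegative. Indeed, at a minimum point of $v+\eta\sqrt{1+|z|^2}$ one has $kv\ge\Lc v\ge-C\eta$, and we let $\eta\downarrow0$.

Define $u_{n+1}$ as the bounded solution of $(k-\Lc)u_{n+1}=g(z,u_n)$. It is obtained as a limit of solutions of Dirichlet problems in large balls. By the comparison just proved, a subsolution lying below $u_n$ lies below $u_{n+1}$, and a supersolution lying above $u_n$ lies above $u_{n+1}$. Hence $u_0\le u_1$, and by induction $u_n\le u_{n+1}\le\min(1,w)$ for every supersolution $w\ge u_0$. By the interior estimates, the limit of $(u_n)$ is the required solution.
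\end{proof}

\begin{definition}
Let $m\in\R$. A \emph{planar front of slope $m$} is a solution $u:\R^2\to[0,1]$ of \eqref{eq} such that
\begin{equation}\label{per}
u(x+L,y+mL)=u(x,y)\ \text{ in }\R^2,
\end{equation}
with the uniform limits $u\to0$ as $y-mx\to-\infty$ and $u\to1$ as $y-mx\to+\infty$.

An \emph{$m$-barrier} is a supersolution $w\ge0$ of \eqref{eq} such that $w\ge1/2$ in some half-plane $\{y\ge mx+l\}$ and $w<1/2$ at some point of the $y$-axis. We denote by $S_m$ the set of speeds $c\in\R$ for which an $m$-barrier exists.
\end{definition}

A planar front of slope $m$ is an $m$-barrier. Barriers need not be periodic or monotone, and yet there is a converse.

\begin{proposition}\label{key}
For every $c$ in the closure of $S_m$, there is a planar front of slope $m$ and speed $c$ which is nondecreasing in $y$.
\end{proposition}

\begin{proof}
{\it Step 1: Adding a small source.} Take $c_n\to c$ and $m$-barriers $w_n$ with speeds $c_n$, with $w_n\ge1/2$ in $\{y\ge mx+l_n\}$. Then
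\[
\chi_n(x,y):=\min\big(\tfrac12,\,(y-mx-l_n)^+\big)\le w_n(x,y).
\]
Consequently $w_n$ is a supersolution of
\begin{equation}\label{source}
\mathcal L_{c_n}u+f(u)+\frac1n(\chi_n-u)=0,
\end{equation}
while $0$ is a subsolution. Lemma~\ref{iteration} gives a solution $0\le u_n\le1$ of \eqref{source} lying below all its nonnegative supersolutions. In particular $u_n\le w_n$.

The functions $u_n(x+L,y+mL)$ and $u_n(x-L,y-mL)$ solve \eqref{source}. Both therefore lie above $u_n$, which means that $u_n$ satisfies \eqref{per}. For $\tau>0$ the function $u_n(x,y+\tau)$ is a supersolution, since $\chi_n$ is nondecreasing in $y$. Thus $u_n$ is nondecreasing in $y$.

\smallskip
{\it Step 2: The function $u_n$ takes the value $1/2$.} By \eqref{per} and the interior estimates, the limit $p(x)=u_n(x,+\infty)$ is an $L$-periodic solution of
\[
p''+f(p)+\frac1n\Big(\frac12-p\Big)=0.
\]
At a minimum point of $p$ we have $f(p)\le(p-1/2)/n$, which is impossible if $0\le p\le1/2$. So $p>1/2$. On the other hand, $u_n\le w_n<1/2$ somewhere on the $y$-axis. Hence $u_n(0,y_n)=1/2$ for some $y_n$.

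\smallskip
{\it Step 3: Removing the source.} A subsequence of $u_n(x,y+y_n)$ converges in $C^2_{loc}$ to a solution $0\le u\le1$ of \eqref{eq}. It satisfies \eqref{per}, it is nondecreasing in $y$, and $u(0,0)=1/2$. The limits $p_\pm(x)=u(x,\pm\infty)$ are $L$-periodic and satisfy $p_\pm''=-f(p_\pm)\le0$. They are therefore constants, and zeros of $f$. Since $0\le p_-\le1/2\le p_+\le1$, we get $p_-=0$ and $p_+=1$. The convergence is uniform for $x\in[0,L]$, and \eqref{per} gives the required uniform limits.
\end{proof}

\begin{corollary}\label{planar}
For each $m\in\R$ there is $c^*(m)>0$ such that $S_m=[c^*(m),+\infty)$. This is also the set of speeds of planar fronts of slope $m$.
\end{corollary}

\begin{proof}
By Proposition~\ref{key}, $S_m$ is closed and equal to the set of speeds of planar fronts of slope $m$.

It is not empty. Indeed, $W(s)=1/(1+e^{-s})$ satisfies $W''\le W'=W(1-W)$ and $f(W)\le K\min(W,1-W)\le2KW'$. So $W(y-mx)$ is an $m$-barrier for $c\ge1+m^2+\max q+2K$.

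Now let $c\in S_m$, and let $u$ be the front given by Proposition~\ref{key}. If $c'>c$, then $\mathcal L_{c'}u+f(u)=(c-c')\partial_yu\le0$, whence $c'\in S_m$. Finally, integrate \eqref{eq} over $\{0<x<L,\ |y-mx|<R\}$. The fluxes through the vertical sides cancel by \eqref{per}, and $\nabla u\to0$ on the other two sides as $R\to+\infty$, by the interior estimates. In view of \eqref{hq}, we obtain
\[
cL=\int_{(0,L)\times\R}f(u)>0.
\]
Thus $S_m$ is a closed half-line contained in $(0,+\infty)$.
\end{proof}

\begin{proof}[\bf Proof of part i) of Theorem \ref{th1}]
If $u(x,y)=\varphi(x,y\sin\alpha-x\cos\alpha)$, then $\Delta u=\operatorname{div}(A\nabla\varphi)$ and $\partial_yu=\sin\alpha\,\partial_Y\varphi$. So $u$ is a planar front of slope $a$ and speed $c$ exactly when $\varphi$ solves \eqref{aux} with $(M,\gamma,\sigma)=(A,\alpha,c\sin\alpha)$. The substitution $Y=y\sin\beta+x\cos\beta$ does the same for the slope $b$ and $(B,\beta,c\sin\beta)$. By Corollary~\ref{planar}, the two minimal speeds in \eqref{cstar} exist, and
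\begin{equation}\label{cab}
c^*=\max\big(c^*(a),c^*(b)\big)>0.
\end{equation}

Let $c\ge c^*$, and let $u_a,u_b$ be planar fronts of speed $c$ and slopes $a,b$. Their sum is a supersolution of \eqref{eq}, by \eqref{sub}. Lemma~\ref{iteration} then gives a solution $\phi$ with
\[
\max(u_a,u_b)\le\phi\le\min(1,u_a+u_b).
\]
By \eqref{max}, both $y-ax$ and $y-bx$ are at most $l$ in $C^-_l$, and one of them is at least $l$ at each point of $C^+_l$. The conditions \eqref{cc} follow.
\end{proof}

\section{Nonexistence of curved fronts for $c<c^*$}\label{sec:nonex}

\begin{proof}[\bf Proof of part ii) of Theorem \ref{th1}]
Let $\phi$ be a curved front with speed $c$. For large $l$ we have $\phi\ge1/2$ in $C^+_l$. By \eqref{max}, this cone contains the two half-planes $\{y\ge ax+l\}$ and $\{y\ge bx+l\}$. Moreover $\phi(0,y)\to0$ as $y\to-\infty$. Hence $\phi$ is both an $a$-barrier and a $b$-barrier, so that $c\in S_a\cap S_b$. Corollary~\ref{planar} and \eqref{cab} give $c\ge c^*$.
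\end{proof}

\section{Monotonicity in the variable $y$}\label{sec:mono}

The next lemma says that a sum of translates of a solution lies above that solution, unless some positive supersolution of $\Lc$ satisfies an exact identity. In both of our applications the identity will be seen to be impossible.

\begin{lemma}\label{translates}
Let $c\in\R$, let $0<\phi<1$ solve \eqref{eq}, and let $\xi_1,\dots,\xi_N\in G$ with $N\ge1$. Suppose that
\[
\kappa:=\inf_{z\in\R^2}\ \frac1{\phi(z)}\sum_{j=1}^N\phi(z+\xi_j)<1.
\]
Then there is a positive function $\Phi\in C^2(\R^2)$, with $\nabla\ln\Phi$ bounded, such that
\[
\Lc\Phi\le0\quad\text{and}\quad\sum_{j=1}^N\Phi(\cdot+\xi_j)=\kappa\,\Phi\quad\text{in }\R^2.
\]
In particular $\kappa>0$.
\end{lemma}

\begin{proof}
Put $w=\sum_j\phi(\cdot+\xi_j)$ and $v=w-\kappa\phi\ge0$. By \eqref{sub},
\begin{equation}\label{ineqv}
\Lc v=\kappa f(\phi)-\sum_jf\big(\phi(\cdot+\xi_j)\big)\le f(\kappa\phi)-f(w)\le Kv.
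\end{equation}
Choose points $z_n$ with $v(z_n)/\phi(z_n)\to0$, and write $z_n=\zeta_n+(x_n,0)$ with $\zeta_n\in G$ and $x_n\in[0,L]$. We may assume that $x_n\to x_\infty$.

Since $0\le f(\phi)/\phi\le K$, the function $\phi$ solves a linear equation with bounded coefficients. The Harnack inequality \cite[Theorem~8.20]{GT} and the interior estimates give $|\nabla\ln\phi|\le C$ in $\R^2$. With $t_n=\phi(\zeta_n)$, the functions $\Phi_n=\phi(\cdot+\zeta_n)/t_n$ therefore satisfy
\[
e^{-C|z|}\le\Phi_n\le e^{C|z|},\qquad \Lc\Phi_n+f(t_n\Phi_n)/t_n=0.
\]
The maps $s\mapsto f(t_ns)/t_n$ are $K$-Lipschitz and vanish at $0$. So a subsequence of $(\Phi_n)$ converges in $C^2_{loc}$ to some $\Phi>0$ with $|\nabla\ln\Phi|\le C$ and $\Lc\Phi\le0$.

Along it, $v(\cdot+\zeta_n)/t_n$ converges in $C^2_{loc}$ to $V=\sum_j\Phi(\cdot+\xi_j)-\kappa\Phi$. We have $V\ge0$, and $\Lc V\le KV$ by \eqref{ineqv}. Furthermore,
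\[
V(x_\infty,0)=\lim_{n\to+\infty}\Phi_n(x_n,0)\,\frac{v(z_n)}{\phi(z_n)}=0.
\]
The strong maximum principle gives $V\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
{\it Step 1: The function $\phi$ is nondecreasing in $y$.} Otherwise, Lemma~\ref{translates} applies with $N=1$ and $\xi_1=(0,\tau)$ for some $\tau>0$. The function $\psi=\ln\Phi$ then has a bounded gradient and satisfies
\[
\Lc\psi=\frac{\Lc\Phi}{\Phi}-|\nabla\psi|^2\le0,\qquad \psi(x,y+\tau)=\psi(x,y)+\ln\kappa,
\]
where $0<\kappa<1$. Set $P(x)=\int_0^\tau\psi(x,y)\,dy$. As $\partial_y\psi$ is $\tau$-periodic in $y$, integration of the inequality over $0<y<\tau$ gives
\[
P''\le(c-q(x))\ln\kappa.
\]
By \eqref{hq}, it follows that $P'(nL)-P'(0)\le nLc\ln\kappa\to-\infty$ as $n\to+\infty$. This is absurd, since $P'$ is bounded.

\smallskip
{\it Step 2: Strict monotonicity.} The quotients $d_\tau=(\phi(x,y+\tau)-\phi(x,y))/\tau$ are nonnegative and solve equations $\Lc d_\tau+r_\tau d_\tau=0$ with $|r_\tau|\le K$. In each ball they satisfy a Harnack inequality with a constant independent of $\tau$. Letting $\tau\downarrow0$, we see that either $\partial_y\phi>0$ everywhere or $\partial_y\phi\equiv0$. In the second case $\phi$ would be a bounded function of $x\in\R$ with $\phi''=-f(\phi)<0$, which cannot happen.

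The last assertion of the theorem follows, because the curved fronts of Theorem~\ref{th1} have speed $c\ge c^*>0$.
\end{proof}

\section{Nonexistence of curved fronts for $\alpha+\beta>\pi$}\label{sec:angles}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
We claim that every solution $0<\phi<1$ of \eqref{eq} satisfies
\begin{equation}\label{mid}
\phi(z)\le\phi(z+\xi)+\phi(z-\xi)\qquad\text{for all }z\in\R^2,\ \xi\in G.
\end{equation}
If this fails for some $\xi$, Lemma~\ref{translates} gives $\Phi>0$ with $\Phi(\cdot+\xi)+\Phi(\cdot-\xi)=\kappa\Phi$ and $\kappa<1$. Then $\Phi(\cdot+\xi)<\Phi$ and $\Phi(\cdot-\xi)<\Phi$ everywhere, and these two inequalities contradict each other.

Suppose now that $\phi$ is a curved front and that $\alpha+\beta>\pi$, that is, $a<b$. The points $\xi_n=nL\,(1,(a+b)/2)$ belong to $G$. At both $\xi_n$ and $-\xi_n$ we have
\[
y-h(x)=\frac{nL(a-b)}2\longrightarrow-\infty\quad\text{as }n\to+\infty.
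\]
By \eqref{cc} and \eqref{mid}, $\phi(0,0)\le\phi(\xi_n)+\phi(-\xi_n)\to0$. This contradicts $\phi>0$.
\end{proof}

\begin{remark}
Theorems~\ref{th1} and~\ref{th3} together cover all angles in $(0,\pi)$: a curved front with speed $c$ exists if and only if $\alpha+\beta\le\pi$ and $c\ge c^*$.
\end{remark}

\end{document}
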